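\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[text={6.1in,9in},centering]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\renewcommand{\i}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\renewcommand{\d}{\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
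\newcommand{\one}{\mathbf 1}

\begin{document}

\title{On Schr\"odinger operators with a complex long-range potential:\\ Scattering theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the existence and the asymptotic completeness of modified wave operators for Schr\"odinger operators with a {\em complex long-range potential}, in any dimension and for any decay rate $|x|^{-\mu}$, $0<\mu\le1$. No smallness or sign condition is imposed. The wave operators are in general unbounded. They are bijections between spaces of rapidly decaying states whose energies avoid a closed set of measure zero. For $\mu=1$ the potential only needs to be smooth at infinity, so the theory covers the {\em Coulomb Hamiltonian} with a complex charge and all {\em Whittaker operators}. For $\mu<1$ we require Gevrey regularity of order $s<1/(1-\mu)$, and we show that this condition is sharp.
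\end{abstract}

\tableofcontents

\section{Introduction}

Our subject is the large time behavior of solutions of $\i\partial_t\psi=H\psi$, where
\begin{equation}\label{H}
H=-\Delta+V(x),\qquad \partial^\alpha V(x)=O\big(|x|^{-\mu-|\alpha|}\big),\qquad 0<\mu\le1,
\end{equation}
acts in $L^2(\R^d)$. The potential is complex, and its imaginary part may decay as slowly as its real part. The basic example is the Coulomb Hamiltonian $-\Delta-\beta/|x|$ with $\beta\in\C$, together with its radial part, the {\em Whittaker operator}
\begin{equation}\label{whit}
-\partial_x^2+\Big(m^2-\frac14\Big)\frac1{x^2}-\frac\beta x .
\end{equation}

Let us first recall what is known about \eqref{whit}. Derezi\'nski and Richard \cite{DR} introduced a holomorphic family $H_{\beta,m}$ of its closed realizations. Derezi\'nski, Faupin, Nguyen and Richard \cite{DFNR} found all realizations with a non-empty resolvent set, and computed their eigenvalues and Green's functions. For real parameters the continuous spectrum is described by the modified wave operators of Dollard \cite{Do}. For non-real $\beta$ it was observed in \cite{DR} that the limiting absorption principle needs unusual weights and that the diagonalizing transformation is unbounded. The conclusion drawn there was that ``it seems that no reasonable scattering theory applies''.

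The difficulty is the following. A wave packet of momentum $\xi$ is amplified by the factor $t^{-\Im\beta/2|\xi|}$, and for $\mu<1$ by a factor like $\exp(c(\xi)t^{1-\mu})$. The rate depends on $\xi$, so an error which is small compared with one part of a solution can dominate another part. Integrable errors, on which long-range scattering theory is built, are no longer harmless.

We shall show that a complete scattering theory nevertheless exists for \eqref{H}, with rather arbitrary local singularities and boundary conditions. Let $\omega(x)=\int_0^{|x|}(1+r)^{-\mu}\d r$, and let $\cX$ consist of all $u$ with $\e^{N\omega}u\in L^2$ for every $N$. If $\mu<1$, assume that $V$ is a Gevrey symbol of order $s<1/(1-\mu)$. Our results are as follows.
\begin{enumerate}
\item The limiting absorption principle holds on an open set $\Omega\subset]0,\infty[$ of full measure (Theorem \ref{LAP}). This leads to a functional calculus $f(H)$ for $f$ supported in $\Omega$.
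\item For an explicit modified free evolution $U_0(t)$, the wave operators
\[
W^\pm\phi=\lim_{t\to\pm\infty}\e^{\i tH}f(H)U_0(t)\phi,\qquad f(-\Delta)\phi=\phi\in\cX,
\]
exist. They intertwine $-\Delta$ with $H$, and they are {\em bijections} onto the space of all $u\in\cX$ whose spectrum with respect to $H$ is a compact subset of $\Omega$ (Theorem \ref{main}). This is our main result. It also gives the exact growth rate of each such state (Corollary \ref{rate}).
\item For every Whittaker operator, $]0,\infty[\setminus\Omega$ is discrete. For the Coulomb Hamiltonian in $\R^3$ with $\beta\notin\i\R$ it is empty (Theorem \ref{coulomb}).
\item For $s=1/(1-\mu)$ the theory fails: non-real eigenvalues can accumulate at every point of an interval (Theorem \ref{sharp}).
\end{enumerate}
The theory is local in energy. We make no claim about the threshold $0$ or the spectral singularities themselves.

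Long-range scattering for real potentials is classical, see \cite{DG,Do,En}. For complex {\em short-range} potentials scattering theory goes back to Kato \cite{Ka}, Mochizuki \cite{Mo}, and Kako and Yajima \cite{KY}. The role of spectral singularities has been clarified more recently in \cite{FFra,FF,Fr}. Much less is known when the imaginary part is long-range. Royer \cite{Ro} obtained one-sided resolvent bounds for dissipative operators. For smooth potentials with $\mu=1$, Vasy \cite{Va} developed a Fredholm theory up to the real axis, with high energy estimates. In that case Theorem \ref{LAP} is close to his results. Ito \cite{It} has proved bounds on generalized eigenfunctions for slowly decaying complex potentials. To our knowledge, neither the existence nor the completeness of wave operators was known for long-range imaginary parts, even for \eqref{whit}.

Several of our tools are borrowed. The evolution $U_0(t)$ is the complex version of the one introduced by Yafaev \cite{Y1}. The reduction to time-decaying potentials follows the self-adjoint theory \cite{DG}. Writing a Dyson series as a superposition of phase space translations is familiar from \cite{AH}. The functional calculus is that of Dyn'kin \cite{Dy}, also known as the Helffer--Sj\"ostrand formula. Time-dependent Gevrey weights were used in nonlinear long-range scattering in \cite{GV}, and the index $1/(1-\mu)$ is known from the Cauchy problem with complex first order terms \cite{KB}. The inductive scheme in Theorem \ref{sharp} is that of B\"ogli \cite{Bo}.

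The proof has two main steps. The first one is a parametrix for the resolvent whose error always moves mass towards the origin, so that it is a contraction in a strongly weighted space (Proposition \ref{far}). The second one is a theory of complex time-decaying potentials with errors $O(\e^{-N\omega(t)})$ for all $N$. Such errors survive any amplification. This theory is developed in the appendix, which depends only on Section \ref{frame}.

\section{The operators}\label{frame}

In this section we fix the function spaces, the class of operators, and the comparison dynamics.

\subsection{Notations}

We write $L^2=L^2(\R^d)$ with $d\ge1$, $p=-\i\nabla$, $H_0=p^2$ and $\langle x\rangle=(1+x^2)^{1/2}$. The Sobolev spaces are denoted by $\cH^n$. As in \cite{DFNR}, $\langle u|v\rangle=\int uv$ is the bilinear form and $A^\#$ is the transpose of $A$. The unitary Fourier transform of $\phi$ is $\hat\phi$. For multipliers we use $\check F$, defined by $F(y)=\int\e^{\i\eta\cdot y}\check F(\eta)\d\eta$.

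Fix $\mu\in]0,1]$. For a vector or a real number $x$ set
\[
\omega(x):=\int_0^{|x|}(1+r)^{-\mu}\d r,\qquad \omega^*(x):=\omega\big(|x|^{-1/\mu}\big),\qquad \varphi_{N,L}(x):=\min\big(|x|/L,N\omega(x)\big).
\]
The functions $\omega$ and $\varphi_{N,L}$ are increasing and concave in $|x|$, hence subadditive. Maximizing in $x$ one finds, for $N\ge0$,
\begin{equation}\label{young}
N\omega(x)\le\epsilon|x|+C_N\omega^*(\epsilon),\qquad 0<\epsilon\le1 .
\end{equation}
In particular $0\le N\omega-\varphi_{N,L}\le C_N\omega^*(1/L)$ for $L\ge1$.

For $N\in\R$ let $X_N:=\e^{-N\omega}L^2$, with norm $\|\cdot\|_N$, and let $\cX:=\bigcap_NX_N$. The norm in $\cB(X_N,X_{N'})$ is $\|\cdot\|_{N\to N'}$. The Fourier images of $X_N$ and $\cX$ are denoted by $Y_N$ and $\cY$. They consist of functions of a variable $y$, and we set $D=-\i\nabla_y$.

A family $u(t)$ in a normed space ($L^2$ by default) is called {\em negligible} if its norm is $O(\e^{-M\omega(t)})$ for all $M$. It is negligible in $\cX$ if it is so in each $X_N$. It is {\em tame} if for every $N$ there is $M$ with $\|u(t)\|_N=O(\e^{M\omega(t)})$. Since $\|u\|_N^2\le\|u\|\,\|u\|_{2N}$, a tame family which is negligible in $L^2$ is negligible in $\cX$. The same terms are used for $\cY$.

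For an open set $\cO$, let $\cG(\cO)$ be the algebra of functions in $C^\infty_{\rm c}(\cO)$ which belong to every Gevrey class of order $>1$. By the Denjoy--Carleman theorem it contains cutoff functions. We fix $\theta$ with $1-\theta\in\cG(\R^d)$, $0\le\theta\le1$, $\theta=0$ for $|x|\le\frac12$ and $\theta=1$ for $|x|\ge1$.

\subsection{Assumptions}

In Sections \ref{frame}--\ref{scat} we make the following two assumptions.
\begin{enumerate}
\item[(A)] $V\in C^\infty(\R^d;\C)$ and $|\partial^\alpha V(x)|\le C_\alpha\langle x\rangle^{-\mu-|\alpha|}$ for all $\alpha$. If $\mu<1$, then in addition $C_\alpha\le C^{1+|\alpha|}\alpha!^s$ for some $1<s<1/(1-\mu)$. We set $H_V:=H_0+V$.
\item[(B)] $H$ is a closed, densely defined operator with resolvent $R(z)=(H-z)^{-1}$. For some $z_0\notin\sigma(H)$ with $\operatorname{dist}(z_0,[0,\infty[)>\|V\|_\infty$, the operator $Q:=R(z_0)-(H_V-z_0)^{-1}$ is compact from $X_{-N}$ to $X_N$ for every $N$.
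\end{enumerate}
One can always take $H=H_V$. The purpose of (B) is to allow local singularities, see Section \ref{ex}. By Weyl's theorem, $\sigma(H)\setminus[0,\infty[$ consists of discrete eigenvalues. The complex conjugate operator $\bar H$ satisfies the same assumptions with $\bar V$. Complex conjugation exchanges the two half-planes and the two directions of time, so we usually treat only one of them.

We recall the Combes--Thomas argument. Conjugation by $\e^{\pm\varphi_{N,L}}$ changes $H_0$ by an operator of norm $O(1/L)$ from $\cH^1$ to $\cH^{-1}$. Taking $L$ large, we see that $(H_0+V'-z_0)^{-1}$ is bounded on each $X_N$, uniformly in $|V'|\le|V|$. Taking $1/L=c|\Im z|$ we get, for $z$ in a bounded set with $0<|\Im z|\le1$,
\begin{equation}\label{CT}
\|(H_0+V'-z)^{-1}\|_{N\to N}\le\e^{C_N\omega^*(\Im z)}\qquad\text{if }\|V'\|_\infty\le\tfrac12|\Im z|.
\end{equation}

Let $V^r:=\theta(x/r)V$, and let $R^r(z)$ be the resolvent of $H^r:=H_0+V^r$. The operator
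\[
Q^r:=R(z_0)-R^r(z_0)=Q-(H_V-z_0)^{-1}(V-V^r)R^r(z_0)
\]
is compact from $X_{-N}$ to $X_N$, with norm at most $C_N\e^{2N\omega(r)}$ for $N\ge0$. Put $\zeta=z-z_0$ and $\Sigma(z):=1+\zeta R(z)=(1-\zeta R(z_0))^{-1}$, and define $\Sigma^r(z)$ in the same way. Then
\begin{equation}\label{res}
\Sigma-\Sigma^r=\zeta\,\Sigma^rQ^r\Sigma=\zeta\,\Sigma Q^r\Sigma^r .
\end{equation}

\subsection{The modified free evolution}

The unitary operators $(\cL_ta)(x):=(2\i t)^{-d/2}\e^{\i x^2/4t}a(x/2t)$ satisfy
\begin{equation}\label{lens}
\e^{-\i tH_0}\phi=\cL_t\,\e^{\i D^2/4t}\hat\phi .
\end{equation}
For $\pm t\ge1$ and $y\ne0$ we solve the eikonal equation by iteration:
\begin{equation}\label{phase}
\Phi_0:=0,\qquad\Phi_{j+1}(t,y):=\int_{\pm1}^t\Big(V(2\tau y)+\frac{(\nabla_y\Phi_j(\tau,y))^2}{4\tau^2}\Big)\d\tau,\qquad\Phi:=\Phi_{\lfloor1/\mu\rfloor}.
\end{equation}
The square involves no complex conjugation. For $\mu>\frac12$, $\Phi$ is Dollard's phase. If $\hat\phi$ has compact support in $\R^d\setminus\{0\}$, we set
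\[
U_0(t)\phi:=\cL_t\,\e^{-\i\Phi(t)}\hat\phi .
\]
The phase is complex, so $U_0(t)$ is not isometric. However $\Phi(-t,y)=-\Phi(t,-y)$, and therefore
\begin{equation}\label{bil}
\langle U_0(-t)\phi'|U_0(t)\phi\rangle=\langle\phi'|\phi\rangle .
\end{equation}

\section{Spectral theory}

In this section we study the resolvent of $H$ near the positive half-line. We call $\lambda>0$ {\em regular} if, for some $N$, the resolvent $R(z)$ exists and is uniformly bounded in $\cB(X_N,X_{-N})$ for all non-real $z$ near $\lambda$. The regular points form an open set $\Omega$. The other positive numbers are called {\em spectral singularities}.

\begin{theorem}\label{LAP}
\begin{enumerate}
\item[(i)] The set of spectral singularities has Lebesgue measure zero.
\item[(ii)] Near any point of $\Omega$, and for large $N$, the function $R(z)\in\cB(X_N,X_{-N})$ extends from either half-plane to a strongly continuous function up to the real axis.
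\item[(iii)] If $H=H_V$, the discrete eigenvalues and the spectral singularities form a bounded set.
\end{enumerate}
\end{theorem}

The proof is given in Section \ref{pfLAP}.

\subsection{Potentials supported far from the origin}

Fix $\lambda_0=k^2$ with $k>0$. We say that a vector or operator valued function $F$ of $\lambda\in\R$ is {\em of class $A_M$} if $\int\e^{M\omega(\tau)}\|(gF)^\vee(\tau)\|\d\tau<\infty$ for some $g\in\cG(\R)$ equal to $1$ near $\lambda_0$. This class is stable under products.

It also obeys Wiener's lemma: if $F$ is of class $A_M$ in a Banach algebra and $F(\lambda_0)$ is invertible, then $F^{-1}$ is of class $A_M$. Indeed, let $F(\lambda_0)=1$. The Fourier transform of $g(\lambda_0+(\lambda-\lambda_0)/\epsilon)(F(\lambda)-1)$ tends to $0$ in $L^1$ as $\epsilon\to0$. For small $\epsilon$ and then large $L$, its norm in the convolution algebra $L^1(\e^{\varphi_{M,L}}\d\tau)$ is less than $1$, and the Neumann series converges.

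\begin{proposition}\label{far}
For every $M$ and all sufficiently large $N$ there are $r$ and a disc around $\lambda_0$ in whose upper half $R^r(z)$ exists and is given on $X_N$ by
\begin{equation}\label{param}
R^r(z)=\Big(\int_0^\infty\e^{\i\tau z}\Gamma(\tau)\d\tau+E\Big)\big(1+K(z)\big)^{-1}.
\end{equation}
Here $E\in\cB(X_N)$, and the following holds.
\begin{enumerate}
\item[(i)] $(1+K(z))^{-1}$ is bounded in $\cB(X_N)$ and strongly continuous up to the real axis. Its boundary value is of class $A_M$ in $\cB(X_{2N},X_N)$.
\item[(ii)] $\|\Gamma(\tau)\|_{N\to0}\le C\e^{C_0\omega(\tau)}$, where $C_0$ is independent of $M,N,r$ and locally bounded in $k$. Moreover,
\[
\|\one_{|x|<k\tau/4}\Gamma(\tau)\|_{N\to0}+\|\one_{|p|>3k}\Gamma(\tau)\|_{N\to0}+\|\Gamma(\tau)\|_{N\to-N}\le C\e^{-(M+2)\omega(\tau)}.
\]
\end{enumerate}
The parameters and the bounds depend on $V$ only through the constants in {\rm(A)}.
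\end{proposition}

\begin{proof}
We use Lemma \ref{waves} and its notation $\chi$, $b$, $\delta=1/(8b)$, $r(t)=\max(r,\delta t)$. Let $\rho_j=2^jr$. Let $\one_0$ be the characteristic function of $\{|x|\le r\}$, and $\one_j$ that of $\{\rho_{j-1}<|x|\le\rho_j\}$. For $u\in X_N$, let $\psi_j$ be the wave associated by that lemma with $\one_ju$ and $\rho=\rho_j$. Set
\[
\Gamma(\tau)u:=\i\sum_j\psi_j(\rho_j+\tau),\qquad E:=(1-\chi(p))(p^2-\lambda_0)^{-1}.
\]
We have $\|\psi_j(\rho_j+\tau)\|\le\e^{C_0\omega(\tau)}\|\one_ju\|$, which gives the first bound in (ii). The terms with $b\rho_j\le\tau$ are negligible for $|x|<k\tau/4$ and for $|p|>3k$. For the other terms, $\sum\|\one_ju\|\le C\e^{-(N-1)\omega(\tau/2b)}\|u\|_N$. This proves (ii) for large $N$.

The operator $E$ is bounded, and its convolution kernel decays faster than any $\e^{-N\omega}$. Hence
\begin{equation}\label{E}
\|wEw^{-1}\|\le C_N\quad\text{for all weights with }w(x)\le w(x')\e^{2N\omega(x-x')}.
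\end{equation}
Let $G(z)$ be the first factor in \eqref{param}. For $\Im z>0$, integration by parts gives $(H^r-z)G(z)=1+K(z)$, where
\[
K(z)=K_0(z)+V^rE-(z-\lambda_0)E,\qquad K_0(z)u=\sum_j\int_0^\infty\e^{\i\tau z}\d\kappa_j(\tau).
\]
With $t=\rho_j+\tau$, the measure $\d\kappa_j$ is the sum of $\i(V^r-V^{r(t)})\psi_j(t)\d\tau$ and of point masses given by the jumps of $\psi_j$. We call the absolutely continuous part with $t\le b\rho_j$ the {\em main part}, and the rest the {\em remainder}.

Let $|x|_r:=\max(|x|,r)$, and equip $X_N$ with the equivalent norm $\|\e^{N\omega(|x|_r)}u\|$. The function $V^r-V^{r(t)}$ vanishes if $\delta t\le r$, and otherwise it is supported in $r/2\le|x|\le\delta t$. Thus the main part maps the $j$-th shell into the shells with $\rho_l\le\rho_j/8$. For such $l$,
\[
\omega(\rho_j/2)-\omega(\rho_l)\ge c\,(\rho_j^{1-\mu}+j-l),\qquad \rho_j\rho_l^{-\mu}\le2^{j-l}\rho_j^{1-\mu}.
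\]
The weighted norm of the corresponding block, integrated in $\tau$, is therefore at most
\begin{equation}\label{block}
Cb\rho_j\,\rho_l^{-\mu}\exp\Big(C_0b\rho_j^{1-\mu}-cN(\rho_j^{1-\mu}+j-l)\Big)\le\tfrac14\,2^{l-j}
\end{equation}
if $N$ is large, independently of $r$. So the main part has norm at most $\frac1{16}$.

By Lemma \ref{waves} the remainder is negligible in $\cX$ as a function of $t\ge\rho_j$, uniformly in $j$ and $r$. Its $j$-th term thus has norm at most $C_N/\rho_j$, and their sum at most $2C_N/r$. By \eqref{E}, $\|V^rE\|\le C_Nr^{-\mu}$. Choosing $r$ large and the disc small, we obtain $\|K(z)\|\le\frac12$ up to the real axis. Clearly $K$ is strongly continuous. For $\Im z>0$ the operator $H^r-z$ is Fredholm of index zero and its range contains $X_N$. Hence it is invertible, and \eqref{param} holds.

It remains to prove the statement about $A_M$. Let $h(\lambda)=\epsilon h_0((\lambda-\lambda_0)/\epsilon)$, where $h_0\in\cG(\R)$ and $h_0(\lambda)=\lambda$ near $0$. Then $K_h:=K_0+V^rE-hE$ coincides with $K$ near $\lambda_0$. On Fourier transforms $\check v(\tau,x)$, multiplication by $K_h(\lambda)$ acts as a convolution $\mathbf K$ in $\tau$. We estimate $\mathbf K$ in the space $\mathscr X$ with the norm
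\[
\big\|\exp\big(N\omega(|x|_r)+\varphi_{N,L}(|x|_r+\delta|\tau|)\big)\check v\big\|_{L^2(\R^{1+d})}.
\]
A block of the main part shifts $\tau$ by at most $b\rho_j$. Since $\rho_l+\delta b\rho_j\le\rho_j/2$, it does not increase $|x|_r+\delta|\tau|$. Hence \eqref{block} holds in $\mathscr X$. The bounds $C_N/r$ for the remainder and $C_Nr^{-\mu}$ for $V^rE$ also persist, uniformly in $L$. Finally, $hE$ contributes at most $C_N\int\e^{\varphi_{N,L}}|\check h|$. As $\|\check h\|_{L^1}=O(\epsilon)$, this is small if $\epsilon$ is small and then $L$ is large. So we can arrange that $\|\mathbf K\|\le\frac12$.

Let $g\in\cG(\R)$ be supported close to $\lambda_0$ and let $u\in X_{2N}$. Then $\check g\,u\in\mathscr X$, and $(1+\mathbf K)^{-1}\check g\,u$ is the Fourier transform of $g(1+K)^{-1}u$. One more convolution with $\check g$ gives
\[
\big\|\big(g^2(1+K)^{-1}\big)^\vee(\tau)\big\|_{2N\to N}\le C\e^{-\delta N\omega(\tau)} .
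\]
This proves (i) when $\delta N\ge M+2$.
\end{proof}

\subsection{The limiting absorption principle}\label{pfLAP}

\begin{proof}[Proof of Theorem \ref{LAP}]
$(i)$ Apply Proposition \ref{far} at an arbitrary $\lambda_0$. The function $\zeta\Sigma^r(z)Q^r$ has values in compact operators on $X_{-N}$. It is holomorphic in the upper half-disc and norm continuous up to the real axis. By \eqref{res}, $1-\zeta\Sigma^rQ^r$ is invertible at the interior points which are not eigenvalues of $H$. For such a function, the boundary version of the analytic Fredholm theorem \cite[Sec.~1.8]{Y2} states that $1-\zeta\Sigma^rQ^r$ is invertible at almost every point $\lambda$ of the diameter.

Near such a $\lambda$ the upper half-plane contains no eigenvalues, since an eigenvector satisfies $u=\zeta\Sigma^rQ^ru$. Moreover $\Sigma=(1-\zeta\Sigma^rQ^r)^{-1}\Sigma^r$ is bounded there. The lower half-plane is treated by conjugation.

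$(ii)$ Let $\lambda_0\in\Omega$ and let $N$ be large. By \eqref{res}, for $\Im z>0$ near $\lambda_0$,
\begin{equation}\label{B}
B:=(1-\zeta Q^r\Sigma^r)^{-1}=1+\zeta Q^r\Sigma,\qquad R=R^rB+\zeta^{-1}(B-1).
\end{equation}
Thus $B$ is uniformly bounded on $X_{2N}$. The strong boundary value of $1-\zeta Q^r\Sigma^r$ is then bounded from below. Being Fredholm of index zero, it is invertible. It follows that $B$ and $R$ are strongly continuous up to the real axis.

$(iii)$ Take $\lambda_0=1$. We have $\|(V-V^r)R^r(z)\|_{N\to N}\le C\|V\|_\infty$, where $C$ depends only on the constants in (A). So if these constants are fixed and $\|V\|_\infty$ is small, a fixed disc around $1$ contains no discrete eigenvalues and no spectral singularities. This applies to $k^{-2}V(x/k)$ for all large $k$. Now rescale, and recall that $\sigma(H_V)$ lies within distance $\|V\|_\infty$ of $[0,\infty[$.
\end{proof}

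\subsection{Functional calculus}

By \cite{Dy}, a compactly supported function $f$ of Gevrey order $s'>1$ has an extension $\tilde f\in C^1_{\rm c}(\C)$, supported arbitrarily close to $\supp f$, with $|\bar\partial\tilde f(z)|\le C\exp(-c|\Im z|^{-1/(s'-1)})$. One can take $\tilde f=1$ near a compact set around which $f=1$. For $f\in\cG(\Omega)$ we may choose $s'$ so close to $1$ that $|\bar\partial\tilde f(z)|\le C_N\e^{-N\omega^*(\Im z)}$ for all $N$. We define
\begin{equation}\label{HS}
f(H):=\frac1\pi\int_\C\bar\partial\tilde f(z)R(z)\,\d^2z=\frac1{2\pi\i}\int f(\lambda)\big(R(\lambda+\i0)-R(\lambda-\i0)\big)\d\lambda .
\end{equation}
The second equality holds between weighted spaces, by Stokes' theorem. It shows that $f(H)$ does not depend on the extension.

We write $\e^{-\i tH}f(H)$ for the operator associated with $\e^{-\i t\lambda}f(\lambda)$. It solves the Schr\"odinger equation, so the notation is consistent whenever $-\i H$ generates a group.

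We call $u\in L^2$ a {\em scattering state} if $R(z)u$ extends holomorphically to the complement, in the Riemann sphere, of a compact subset of $\Omega$.

\begin{proposition}\label{calc}
Let $f,g\in\cG(\Omega)$ and $N\in\R$.
\begin{enumerate}
\item[(i)] Near any compact subset of $\Omega$ one has $\|R(z)\|_{N\to N}\le\e^{C_N\omega^*(\Im z)}$.
\item[(ii)] $f(H)$ is bounded on $X_N$, $f(H)g(H)=(fg)(H)$, and $Hf(H)=(\lambda f)(H)$.
\item[(iii)] $\|\e^{-\i tH}f(H)\|_{N\to N}\le C\e^{C_N\omega(t)}$ for $t\in\R$.
\item[(iv)] $u$ is a scattering state if and only if $u=f(H)u$ for some $f\in\cG(\Omega)$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{res}, $\Sigma=\Sigma^r+\zeta\Sigma^rQ^r\Sigma^r+\zeta^2\Sigma^rQ^r\Sigma Q^r\Sigma^r$. Take $r=C|\Im z|^{-1/\mu}$, so that \eqref{CT} applies to $\Sigma^r$. The weighted norms of $Q^r$ are then at most $\e^{C_N\omega^*(\Im z)}$, and the middle factor $\Sigma$ is bounded between weighted spaces. This gives $(i)$. Hence the first integral in \eqref{HS} converges absolutely in $\cB(X_N)$, and $(ii)$ follows from the resolvent identity and the Cauchy--Pompeiu formula.

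For $(iii)$ use the extension $\e^{-\i tz}\tilde f(z)\vartheta(\Im z/\epsilon)$, where $\epsilon=(1+|t|)^{-\mu}$, and $\vartheta\in C^\infty_{\rm c}(]-1,1[)$ equals $1$ near $0$. The bound follows from $\epsilon|t|\le\omega(t)$ and $\omega^*(\epsilon)=\omega(1+|t|)$.

If $u=f(H)u$, then $(f/(\cdot-z))(H)u$ is the extension required in $(iv)$. Conversely, by the resolvent identity such an extension is $-u/z+O(z^{-2})$ at infinity. If $\tilde f=1$ near its singular set, Stokes' theorem gives $f(H)u=u$.
\end{proof}

In particular, $\e^{-\i tH}u$ is well defined for every scattering state $u$.

\subsection{Minimal velocity}

\begin{proposition}\label{vel}
For $f\in\cG(\Omega)$ there are $c,C>0$ such that, for all $u\in\cX$, the families
\[
\one_{|x|<ct}\,\e^{-\i tH}f(H)u\qquad\text{and}\qquad\one_{|p|>C}\,\e^{-\i tH}f(H)u
\]
are negligible as $t\to+\infty$.
\end{proposition}

\begin{proof}
Let $F_\pm(\lambda)=f(\lambda)R(\lambda\pm\i0)u$, so that $\e^{-\i tH}f(H)u=-\i(\check F_+(t)-\check F_-(t))$. We show that $\check F_+(t)$ obeys the two estimates as $t\to+\infty$, and that it is negligible as $t\to-\infty$. By conjugation, the latter fact implies that $\check F_-(t)$ is negligible as $t\to+\infty$.

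Choose $c\le k/8$ and $C\ge3k$ for all $k^2\in\supp f$, and fix a large $M$. By a partition of unity we may assume that $f$ is supported very close to a point $k^2$, where we apply Proposition \ref{far}. By \eqref{param}, $Q^r\Sigma^r(\lambda+\i0)$ is of class $A_M$ in $\cB(X_{2N})$. By Wiener's lemma, so is the operator $B$ from \eqref{B}. Put
\[
u_1:=f\,(1+K)^{-1}Bu,\qquad u_2:=Eu_1+f\,\zeta^{-1}(B-1)u .
\]
Then $\|\check u_j(\tau)\|_N\le C\e^{-M\omega(\tau)}$, and \eqref{B} gives
\[
\check F_+(t)=\int_0^\infty\Gamma(\tau)\check u_1(t-\tau)\d\tau+\check u_2(t).
\]
The region $|\tau-t|\ge|t|/2$ contributes $O(\e^{(2C_0+1-M/2)\omega(t)})$ in $L^2$. For $t<0$ this is the whole integral. In the remaining region $\tau\ge t/2$, and Proposition \ref{far}(ii) applies. Since $M$ is arbitrary and $C_0$ does not depend on it, the proof is complete.
\end{proof}

\section{Scattering theory}\label{scat}

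In this section we construct the wave operators and their inverses. Let $\cX_H$ be the space of scattering states which belong to $\cX$. Let $\cX_0$ be the space of $\phi\in\cX$ such that $\hat\phi$ has compact support in $\{y\mid y^2\in\Omega\}$. Thus
\[
\cX_H=\bigcup_{f\in\cG(\Omega)}f(H)\cX,\qquad\cX_0=\bigcup_{f\in\cG(\Omega)}f(H_0)\cX .
\]
By Theorem \ref{LAP}(i), $\cX_0$ is dense in $L^2$.

\subsection{Existence and completeness of wave operators}

\begin{theorem}\label{main}
\begin{enumerate}
\item[(i)] Let $\phi\in\cX_0$ and $f\in\cG(\Omega)$ with $f(H_0)\phi=\phi$. Then the limits
\[
W^\pm\phi:=\lim_{t\to\pm\infty}\e^{\i tH}f(H)U_0(t)\phi
\]
exist in $\cX$ and do not depend on $f$.
\item[(ii)] $W^\pm$ are bijections from $\cX_0$ onto $\cX_H$, and $f(H)W^\pm=W^\pm f(H_0)$ for all $f\in\cG(\Omega)$. In particular $HW^\pm=W^\pm H_0$, and the scattering operator $S:=(W^+)^{-1}W^-$ is a bijection of $\cX_0$ commuting with $H_0$.
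\item[(iii)] Let $u=W^\pm\phi$, and let $\cO\Subset\R^d\setminus\{0\}$ be a neighborhood of $\supp\hat\phi$. There are $\phi_t$ with $\supp\hat\phi_t\subset\cO$ such that, as $t\to\pm\infty$,
\[
\phi_t\to\phi\ \text{ in }\cX,\qquad\big\|\e^{-\i tH}u-U_0(t)\phi_t\big\|=O\big(\e^{-N\omega(t)}\big)\ \text{ for all }N .
\]
\end{enumerate}
\end{theorem}

We use the objects of Section \ref{asym}, which depend on a small $\delta>0$. These are the propagator $\cU(t,t')$ of $H_0+V^{\delta t}$ conjugated by $\cL_t$, the phase $\Phi^\delta$, which equals $\Phi$ for $|y|>\delta/2$, and $\cA(t,t')=\e^{\i\Phi^\delta(t)}\cU(t,t')\e^{-\i\Phi^\delta(t')}$. The {\em profile} of a family $\Psi(t)$ is the limit of $\e^{\i\Phi^\delta(t)}\cL_t^{-1}\Psi(t)$ in $L^2_{\rm loc}$ as $t\to+\infty$, if it exists. Negligible families have profile $0$.

\begin{lemma}\label{conv}
Let $\Psi\in C^1(\R;L^2)$ with $\|\Psi(t)\|\le C\e^{C\omega(t)}$, and let $f\in\cG(\Omega)$.
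\begin{enumerate}
\item[(i)] If $\Psi(t)\in\cD(H)$ and $\cE:=(\i\partial_t-H)\Psi$ is continuous and negligible as $t\to\pm\infty$, then $f(H)\Psi-\check f*\Psi$ is negligible.
\item[(ii)] If $\Psi$ has profile $a$, then $\check f*\Psi$ has profile $f(y^2)a$.
\end{enumerate}
\end{lemma}

\begin{proof}
$(i)$ For $\pm\Im z>0$, integration by parts gives
\[
R(z)\Psi(t)=\i\int_0^{\pm\infty}\e^{\i\tau z}\big(\Psi(t+\tau)+R(z)\cE(t+\tau)\big)\d\tau .
\]
Insert this into \eqref{HS}. By Stokes' theorem the first term yields $\check f*\Psi$. The second one is bounded by the convolution of $\|\cE\|$ with $\int|\bar\partial\tilde f(z)|\,\|R(z)\|\e^{-|\tau\Im z|}\d^2z$. This function of $\tau$ is negligible by \eqref{young} and Proposition \ref{calc}(i).

$(ii)$ In $\int\check f(\tau)\Psi(t-\tau)\d\tau$ the region $|\tau|>t/2$ is negligible. Write $\Psi(t)=\cL_t\e^{-\i\Phi^\delta(t)}a(t)$. For $|\tau|\le t/2$ and $\gamma=t/(t-\tau)$,
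\[
\big(\e^{\i\Phi^\delta(t)}\cL_t^{-1}\Psi(t-\tau)\big)(y)=\gamma^{d/2}\,\e^{\i\gamma\tau y^2}\,\e^{\i\Phi^\delta(t,y)-\i\Phi^\delta(t-\tau,\gamma y)}\,a(t-\tau,\gamma y).
\]
By \eqref{Phibd}, for bounded $y$ the difference of the two phases is at most $C|\tau|\omega(t)/t\le C\omega(\tau)$. It tends to $0$ for fixed $\tau$. By dominated convergence the profile is $\int\check f(\tau)\e^{\i\tau y^2}a\,\d\tau=f(y^2)a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We consider $t\to+\infty$. To compare $H$ with $H_V$ we use the bijection $J:=R(z_0)(H_V-z_0)$ from $\cH^2$ onto $\cD(H)$. If $\Psi=J\psi$, then
\begin{equation}\label{J}
\begin{split}
\Psi-\psi&=Q(H_V-z_0)\psi=Q(H-z_0)\Psi,\\
(\i\partial_t-H)\Psi&=(\i\partial_t-H_V)\psi+(\i\partial_t-z_0)(\Psi-\psi).
\end{split}
\end{equation}
If a family is $O(\e^{C\omega(t)})$ in $L^2$ and negligible on $\{|x|<ct\}$, then by (B) its image under $Q$ is negligible in $\cX$.

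\medskip\noindent{\em Step 1: Every $u\in\cX_H$ has a profile.}
Let $\Psi(t)=\e^{-\i tH}u$ and $\psi=J^{-1}\Psi$. The families $\Psi$, $H\Psi$ and $H^2\Psi$ are tame and obey Proposition \ref{vel}. Let $\delta<c$. By \eqref{J}, $\Psi-\psi$ and $(\i\partial_t-H_0-V^{\delta t})\psi$ are negligible. By Duhamel's formula and \eqref{apriori}, $\cU(1,t)\cL_t^{-1}\Psi(t)$ converges in $L^2$ to some $v$, with a negligible error.

We claim that $v\in\cY$. Let $\chi_1\in\cG(\R^d)$ be equal to $1$ on a large ball, and set $v_t:=\cU(1,t)\cL_t^{-1}\chi_1(p)\Psi(t)$. By Proposition \ref{vel}, $v_t-v$ is negligible in $L^2$. By \eqref{kernel}, the family $\e^{\i tH_0}\chi_1(p)\Psi(t)$ is tame. Hence $v_t$ is tame in $\cY$, by \eqref{lens} and \eqref{apriori}. So $v_{n+1}-v_n$ is negligible in $\cY$, which proves the claim.

With $a:=\cA(\infty,1)v\in\cY$, and since $\Phi^\delta(1)=0$, we obtain
\begin{equation}\label{asymp}
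\e^{-\i tH}u=\cL_t\,\e^{-\i\Phi^\delta(t)}\cA(t,\infty)a+\text{a negligible family}.
\end{equation}
By Proposition \ref{A}(i), $a$ is the profile of $\e^{-\i tH}u$. By Proposition \ref{vel} it vanishes for $|y|<c/2$, so it does not depend on $\delta$. We define $Zu\in\cX$ by $\widehat{Zu}=a$.

\medskip\noindent{\em Step 2: $Z$ is an injective map from $\cX_H$ to $\cX_0$.}
Lemma \ref{conv} gives $Zf(H)u=f(H_0)Zu$ for all $f\in\cG(\Omega)$. Taking $f$ with $f(H)u=u$ we get $Zu\in\cX_0$. If $Zu=0$, then $\e^{-\i tH}u$ is negligible by \eqref{asymp}. By Proposition \ref{calc}(iii), $u=\e^{\i tH}f(H)\e^{-\i tH}u$ then tends to $0$, so $u=0$.

\medskip\noindent{\em Step 3: The limit exists.}
Let $\phi$ and $f$ be as in (i), and $\cO$ as in (iii). Take $\delta$ with $\cO\subset\{|y|>\delta\}$, and $g\in\cG(\cO)$ equal to $1$ near $\supp\hat\phi$. For $1\le t\le T\le\infty$ set
\[
\psi_T(t):=\cL_t\,\e^{-\i\Phi(t)}g\,\cA(t,T)\hat\phi,\qquad\Psi_T:=J\psi_T .
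\]
Then $\psi_T(T)=U_0(T)\phi$ for finite $T$. All the following bounds are uniform in $T$. The functions $\psi_T(t)$ and $\partial_t\psi_T(t)$ are supported in $2\delta t\le|x|\le Ct$, and they are $O(\e^{C\omega(t)})$ in $\cH^2$. By \eqref{eqv},
\[
(\i\partial_t-H_V)\psi_T=-\frac1{4t^2}\,\cL_t\,[D^2,g]\,\e^{-\i\Phi(t)}\cA(t,T)\hat\phi .
\]
By Proposition \ref{A}, $\cA(t,T)\hat\phi$ is bounded in $\cH^2$ and negligible near $\supp\nabla g$. By interpolation its gradient is also negligible there. Hence, by \eqref{J}, $\Psi_T-\psi_T$ and $\cE_T:=(\i\partial_t-H)\Psi_T$ are negligible in $\cX$. Now
\[
\e^{\i tH}f(H)\Psi_T(t)=\e^{\i H}f(H)\Psi_T(1)-\i\int_1^t\e^{\i\tau H}f(H)\cE_T(\tau)\d\tau .
\]
Put $t=T$ and let $T\to\infty$. By Propositions \ref{calc}(iii) and \ref{A}(i), dominated convergence applies in $\cX$. Thus the limit in (i) exists. Call it $u$. Clearly $u\in\cX_H$. The same formula with $T=\infty$ shows that $\e^{-\i tH}u-f(H)\Psi_\infty(t)$ is negligible.

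\medskip\noindent{\em Step 4: $W^+=Z^{-1}$.}
Multiply $\Psi_\infty$ by a smooth function of $t$ which is $0$ for $t\le1$ and $1$ for $t\ge2$. Its profile is $\hat\phi$. By Lemma \ref{conv}, $f(H)\Psi_\infty$ has profile $f(y^2)\hat\phi=\hat\phi$. Hence $Zu=\phi$. Together with Step 2, this shows that $Z$ is bijective and that $u=Z^{-1}\phi$ does not depend on $f$. This proves (i) and (ii). Finally, (iii) follows from \eqref{asymp} and Proposition \ref{A}, with $\hat\phi_t=g\,\cA(t,\infty)\hat\phi$.
\end{proof}

\subsection{Consequences}

\begin{corollary}\label{rate}
Suppose that $r^\mu\Im V(ry)\to v(y)$ as $r\to\infty$, locally uniformly in $y\ne0$. Then for $0\ne u=W^\pm\phi$,
\[
\lim_{t\to\pm\infty}\frac{\ln\|\e^{-\i tH}u\|}{\omega(t)}=\max_{y\in\supp\hat\phi}\big(\pm v(\pm2y)\big).
\]
\end{corollary}

\begin{proof}
By Theorem \ref{main}(iii), $\|\e^{-\i tH}u\|$ equals $\|\e^{\Im\Phi(t)}\hat\phi_t\|$ up to a negligible term. By \eqref{Phibd}, $\Im\Phi(t,y)/\omega(t)\to\pm v(\pm2y)$ locally uniformly. Shrinking $\cO$ gives the upper bound. For the lower bound, restrict to a small ball around a maximum point and use $\hat\phi_t\to\hat\phi$.
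\end{proof}

The next statement replaces the unitarity of wave operators. It also extends completeness, in a weak form, to scattering states without any decay.

\begin{corollary}
Suppose that $H^\#=H$. Then $\langle W^\mp\phi'|W^\pm\phi\rangle=\langle\phi'|\phi\rangle$ for $\phi,\phi'\in\cX_0$. For every scattering state $u\in L^2$, the limits
\[
\lim_{t\to\pm\infty}\langle U_0(-t)\phi'|\e^{-\i tH}u\rangle=\langle W^\mp\phi'|u\rangle,\qquad\phi'\in\cX_0,
\]
exist, and for either sign they determine $u$.
\end{corollary}

\begin{proof}
The operators \eqref{HS} are self-transposed. So $\langle W^\mp\phi'|W^\pm\phi\rangle=\langle\e^{\i tH}W^\mp\phi'|\e^{-\i tH}W^\pm\phi\rangle$, and the first claim follows from Theorem \ref{main}(iii) and \eqref{bil}. The limits exist by Theorem \ref{main}(i). If they all vanish and $u=f(H)u$, then by Theorem \ref{main}(ii) $u$ annihilates $f(H)\cX$. Hence $u=0$.
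\end{proof}

\section{Examples}\label{ex}

\subsection{The Whittaker and Coulomb operators}

We say that a closed, densely defined operator $H$ {\em coincides with $H_V$ outside a ball} if two conditions hold. First, $Hu=(-\Delta+V)u$ outside the ball for $u\in\cD(H)$. Second, every $u\in\cH^2$ vanishing near the ball lies in $\cD(H)$ and satisfies $Hu=H_Vu$.

\begin{lemma}\label{box}
Let $V$ satisfy {\rm(A)}, and let $H$ coincide with $H_V$ outside a ball. Let $z_0\notin\sigma(H)$ with $\operatorname{dist}(z_0,[0,\infty[)>\|V\|_\infty$, and suppose that $\one_\Lambda R(z_0)\one_\Lambda$ is compact for all balls $\Lambda$. Then {\rm(B)} holds. Moreover, $\lambda>0$ is regular if $R(z)$ exists for non-real $z$ near $\lambda$ and each $\one_\Lambda R(z)\one_\Lambda$ is bounded there.
\end{lemma}

\begin{proof}
Let $V'$ be $V$ or $V^r$, and let $R'$ be the resolvent of $H_0+V'$. For large $r_1$ put $\theta_1=\theta(x/r_1)$ and $F:=1-\theta_1-[H_0,\theta_1]R'$. Commuting with $\theta_1$ we get $R=\theta_1R'+RF=R'\theta_1+F^\#R$. The same identities hold with $R'$ in place of $R$. Since $F=\one_\Lambda F$ for a large ball $\Lambda$,
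\[
R-R'=F^\#\one_\Lambda(R-R')\one_\Lambda F .
\]
For $V'=V$ and $z=z_0$, the operator $F$ is bounded from every $X_{-N}$ to $L^2$ by local elliptic regularity. This gives (B). For $V'=V^r$ and $z$ near $\lambda$, it is uniformly bounded from $X_N$ to $L^2$ by Proposition \ref{far}. This gives the second claim.
\end{proof}

We identify an operator $H$ on the half-line with $H\oplus H$ on $L^2(\R_-)\oplus L^2(\R_+)=L^2(\R)$. For $\pm t\ge1$ one has $\one_{x>0}U_0(t)=U_0(t)\one_{\pm p>0}$. Therefore $W^\pm$ restricts to a bijection from the states with $\pm p>0$ onto the states on the half-line.

\begin{theorem}\label{coulomb}
The following operators satisfy {\rm(A)} and {\rm(B)} with $\mu=1$, so that Theorem \ref{main} applies to them with Dollard's phase.
\begin{enumerate}
\item[(i)] All Whittaker operators $H_{\beta,m}$, $H_{\beta,m,\kappa}$, $H^\nu_{\beta,0}$, $H^\nu_{\beta,\frac12}$ of {\rm\cite{DFNR,DR}}. Their spectral singularities have no accumulation point in $]0,\infty[$. For $H_{\beta,m}$ they can occur only if $\frac12+m\pm\frac{\i\beta}{2\sqrt\lambda}\in\{0,-1,-2,\dots\}$.
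\item[(ii)] The operator $-\Delta-\beta/|x|$ with domain $\cH^2(\R^3)$, for any $\beta\in\C$. If $\beta\notin\i\R$, then $\Omega=]0,\infty[$.
\end{enumerate}
If $\Im\beta\ne0$, then no bijection from $\cX_0$ to $\cX_H$ which intertwines the two evolutions is bounded in $L^2$, or has a bounded inverse.
\end{theorem}

\begin{proof}
We take for $V$ the potential multiplied by $\theta(x/r_0)$, with $r_0$ so large that $\|V\|_\infty$ is small. Below, $\mathcal I$ and $\mathcal K$ are the Whittaker functions in the notation of \cite{DFNR}.

$(i)$ By \cite[Thm.~3.5]{DR} and \cite[Sec.~3.2]{DFNR}, the kernel of $R(-k^2)$ for $\Re k>0$ is
\[
u\big(k,\min(x,x')\big)\,\mathcal K_{\frac\beta{2k},m}\big(2k\max(x,x')\big),
\]
where $u(k,\cdot)$ is an explicit solution obeying the boundary condition. For $H_{\beta,m}$ it is $u(k,x)=\frac1{2k}\Gamma\big(\frac12+m-\frac\beta{2k}\big)\mathcal I_{\frac\beta{2k},m}(2kx)$, with Euler's function $\Gamma$. In all cases these formulas are meromorphic in $k$ near $\{\Re k\ge0,\ k\ne0\}$.

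Away from the poles the kernel is square integrable on bounded sets, locally uniformly in $k$. Indeed, for $|\Re m|<1$ both factors are square integrable near $0$, and for $\Re m\ge1$ the kernel is locally bounded. Now apply Lemma \ref{box} with $k=\pm\i\sqrt\lambda$.

$(ii)$ Let $\nu=\beta/2k$ and $\xi_\pm=k(|x|+|x'|\pm|x-x'|)$. Hostler's formula \cite{Ho}, continued analytically in $\beta$, gives the kernel of $R(-k^2)$ as
\[
\frac{\Gamma(1-\nu)}{4\pi|x-x'|}\,(\partial_{\xi_-}-\partial_{\xi_+})\,\mathcal K_{\nu,\frac12}(\xi_+)\,\mathcal I_{\nu,\frac12}(\xi_-).
\]
It is locally $O(|x-x'|^{-1})$ unless $\nu\in\{1,2,\dots\}$. For imaginary $k$ this exception requires $\beta\in\i\R$. Lemma \ref{box} applies again.

Finally, Corollary \ref{rate} holds with $v(y)=-\Im\beta/|y|$. If $\Im\beta\ne0$ and $0\ne u\in\cX_H$, then $\|\e^{-\i tH}u\|$ tends to $\infty$ in one direction of time and to $0$ in the other. Since $\e^{-\i tH_0}$ is unitary, the last claim follows.
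\end{proof}

\subsection{The critical Gevrey order}

\begin{theorem}\label{sharp}
Let $d\ge1$, $0<\mu<1$, $s=1/(1-\mu)$, and let $I\subset]0,\infty[$ be a compact interval. There is a radial potential with
\[
|\partial^\alpha V(x)|\le C^{1+|\alpha|}\alpha!^s\langle x\rangle^{-\mu-|\alpha|}
\]
such that every point of $I$ is a limit of non-real eigenvalues of $H_V$. In particular, no point of $I$ is regular.
\end{theorem}

\begin{proof}
Let $V_0=\i\langle x\rangle^{-\mu}$. Let $V'$ be smooth and radial, equal to $V_0$ outside a compact set, with $\Im V'>0$. Let $\lambda\in I$. We claim that for large $\rho$ the number $z=\lambda+\i\rho^{-\mu}$ is an eigenvalue of $H_0+V'+V_1$, where $V_1$ is radial, supported in $\rho/4\le|x|\le\rho/2$, and
\begin{equation}\label{V1}
|\partial^\alpha V_1|\le\e^{-c\rho^{1-\mu}}C^{|\alpha|}\alpha!^s\rho^{-|\alpha|}.
\end{equation}
Here $c$ and $C$ depend only on $I$, $\mu$ and $d$.

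The theorem follows from the claim. Start from $V_0$ and apply it successively to a sequence $\lambda_j$ which accumulates at every point of $I$. Isolated eigenvalues are stable under small bounded perturbations. So if $\rho_j$ grows fast enough, the final operator has an eigenvalue within distance $\frac12\rho_j^{-\mu}$ of $\lambda_j+\i\rho_j^{-\mu}$ for each $j$.

To prove the claim, write $z=k^2$ with $\Re k>0$ and $\Im k>0$. For large $r$ the radial equation is $u''=(q-z)u$, where $q=V_0+(d-1)(d-3)/4r^2$. It has solutions $u_\pm$ with $u_\pm'/u_\pm=\pm\i k+n_\pm$ and $u_\pm(\rho/8)=1$, where
\[
n_\pm(r)=\mp\i\int_0^\infty\e^{-2k\tau}(q-n_\pm^2)(r\pm\i\tau)\,\d\tau .
\]
This equation is solved by contraction among bounded holomorphic functions on a half-plane $\Re r>r_1$. One gets $n_\pm=\pm q/(2\i k)+O((\Re r)^{-2\mu})$, uniformly in $\rho$. Thus $u_+$ decays exponentially at infinity, while on $[\rho/8,\rho/2]$
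\begin{equation}\label{gain}
\pm\Re\frac{u_\pm'}{u_\pm}=\frac{r^{-\mu}-\rho^{-\mu}}{2\sqrt\lambda}+O(\rho^{-2\mu})\ge c\rho^{-\mu}.
\end{equation}

Let $u_0$ be the solution for the potential $V'$ which is regular at $0$. For $r\ge\rho/8$ write $u_0=c_+u_++c_-u_-$. At $r=\rho/8$ and for large $\rho$,
\[
\sqrt\lambda\big(|c_+|^2-|c_-|^2\big)+o(1)\big(|c_+|^2+|c_-|^2\big)=\Im(\bar u_0u_0')=\int_0^{\rho/8}\Im(V'-z)|u_0|^2\d r\ge0 .
\]
So we may assume that $c_+=1$ and $|c_-|\le2$. By \eqref{gain}, $\gamma:=c_-u_-/u_+$ is $O(\e^{-c\rho^{1-\mu}})$ on $[\rho/4,\rho/2]$. Its logarithmic derivative is bounded. Hence the same estimate, with a smaller $c$, holds in a complex neighborhood of this interval of width $c\rho^{1-\mu}$. Cauchy's inequalities give
\[
|(\rho\partial_r)^n\gamma|\le n!\,(C\rho^\mu)^n\e^{-c\rho^{1-\mu}}\le C_1^n\,n!^s\,\e^{-c\rho^{1-\mu}/2},
\]
because $s=1+\mu/(1-\mu)$. The same bounds hold for $\gamma'$ and $\gamma''$.

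Let $\vartheta(r)=\vartheta_0(r/\rho)$, where $\vartheta_0\in\cG(]0,\frac12[)$ equals $1$ near $\frac14$. Define $u=u_0$ for $r\le\rho/4$ and $u=u_+(1+\vartheta\gamma)$ for $r\ge\rho/4$. Then $u$ gives an eigenfunction for the perturbation
\[
V_1=\one_{r\ge\rho/4}\,\frac{(\vartheta\gamma)''+2(\i k+n_+)(\vartheta\gamma)'}{1+\vartheta\gamma},
\]
which vanishes near $\rho/4$ and for $r\ge\rho/2$. The norm $\sum_n\sup|(\rho\partial_r)^nF|/((2C_1)^nn!^s)$ on $[\rho/4,\rho/2]$ is submultiplicative. In this norm $n_+,\vartheta,\vartheta',\vartheta''$ are bounded, and $\gamma,\gamma',\gamma''$ are $O(\e^{-c\rho^{1-\mu}/2})$. The same bound follows for $V_1$. Composing with the analytic function $|x|$ we obtain \eqref{V1}.
\end{proof}

\appendix
\section{Time-decaying potentials}

In this appendix only Assumption (A) is used.

\subsection{A Wiener algebra}

If $\mu<1$, fix $\sigma$ with $1-\mu<\sigma<1/s$ and set $\tilde\omega(\eta)=|\eta|^\sigma$. If $\mu=1$, set $\tilde\omega=\omega$. In both cases $\tilde\omega$ is subadditive and $\omega\le C\tilde\omega$. Let $\cW$ be the Fr\'echet algebra of functions on $\R^d$ with finite norms
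\[
|F|_N:=\int\e^{N\tilde\omega(\eta)}|\check F(\eta)|\d\eta,\qquad N\ge0 .
\]
It contains $\cG(\R^d)$, and differentiation acts on it continuously.

\begin{lemma}\label{Fr}
The functions $F_r(x):=r^\mu V^r(rx)$, $r>0$, form a bounded subset of $\cW$.
\end{lemma}

\begin{proof}
We have $F_r(x)=\sum_{j\ge0}2^{-j\mu}G_{2^jr}(2^{-j}x)$, where $G_r(x)=(\theta(x)-\theta(x/2))r^\mu V(rx)$. The functions $G_r$ are supported in $\frac12\le|x|\le2$. They are bounded in $C^\infty$, and in the Gevrey class of order $s$ if $\mu<1$. Hence they are bounded in $\cW$. The dilation $x\mapsto2^{-j}x$ does not increase the norms.
\end{proof}

We also need the non-stationary phase estimate. For $\chi\in\cG(\R^d)$, $c>0$ and all $N$,
\begin{equation}\label{kernel}
\Big|\int\e^{\i x\cdot\xi-\i\tau\xi^2}\chi(\xi)\d\xi\Big|\le C_N\e^{-N\omega(|x|+|\tau|)}\quad\text{if }|x-2\tau\xi|\ge c(|x|+|\tau|)\text{ on }\supp\chi .
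\end{equation}
Indeed, $n$ integrations by parts give the bound $C^{n+1}n!^{s'}(|x|+|\tau|)^{-n}$ for any $s'>1$, and one optimizes in $n$.

\subsection{Outgoing waves}

Let $k>0$, $b:=6k+16/k+4$ and $\delta:=1/(8b)$, so that $\delta<k/4$. Let $\chi\in\cG(\{k/2<|\xi|<2k\})$ be equal to $1$ near $\{|\xi|=k\}$, with $0\le\chi\le1$. Put $r(t):=\max(r,\delta t)$.

\begin{lemma}\label{waves}
Let $\rho\ge r$ with $r$ large, and let $u\in L^2$ be supported in $\{|x|\le\rho\}$. There is $\psi:[\rho,\infty[\to L^2$, linear in $u$, with $\psi(\rho)=\chi(p)u$, which solves $\i\partial_t\psi=(H_0+V^{r(t)})\psi$ except for jumps at the times $2^j\rho$, $j\ge1$. It satisfies
\[
\|\psi(t)\|\le\e^{C_0(\omega(t)-\omega(\rho))}\|u\|,\qquad C_0=C\delta^{-\mu}.
\]
Uniformly in $r$, $\rho$ and $\|u\|\le1$, the following families are negligible in $t$:
\begin{enumerate}
\item[(i)] the jumps, in $\cX$;
\item[(ii)] $\one_{|x|<kt/4}\psi(t)$ for $t\ge b\rho$, in $\cX$;
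\item[(iii)] $\one_{|p|>3k}\psi(t)$, in $L^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The operator $\mathsf T(Y,P):=\e^{\i(P\cdot x-Y\cdot p)}$ shifts position by $Y$ and momentum by $P$. It obeys $\e^{-\i\tau H_0}\mathsf T(Y,P)=\mathsf T(Y+2\tau P,P)\e^{-\i\tau H_0}$. Insert $V^r(x)=r^{-\mu}\int\e^{\i\eta\cdot x/r}\check F_r(\eta)\d\eta$ into the Dyson series. The propagator from $T$ to $t\in[T,2T]$ takes the form
\begin{equation}\label{dyson}
U(t,T)=\int\mathsf T(Y,P)\,\d\nu_{t,T}(Y,P)\ \e^{-\i(t-T)H_0}
\end{equation}
with a complex measure $\nu_{t,T}$. A term with times $t_l$ and frequencies $\eta_l$ has $P=\sum\eta_l/r(t_l)$ and $Y=2\sum(t-t_l)\eta_l/r(t_l)$. Hence $|Y|+T|P|\le\frac3\delta\sum|\eta_l|$. By subadditivity and Lemma \ref{Fr},
\[
\int\d|\nu_{t,T}|\le\e^{C_0(\omega(t)-\omega(T))},\qquad\int\e^{N\tilde\omega(|Y|+T|P|)}\d|\nu_{t,T}|\le\exp\big(C_NT^{1-\mu}\big).
\]

Fix $\epsilon>0$ with $(1-\epsilon)\sigma>1-\mu$ if $\mu<1$, and $\epsilon=\frac12$ if $\mu=1$. By Chebyshev's inequality, for each $N$,
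\begin{equation}\label{tail}
\int_{|Y|+T|P|>T^{1-\epsilon}}\e^{N\omega(|Y|+T|P|)}\,\d|\nu_{t,T}|\quad\text{is negligible in }T .
\end{equation}
Let $U^\flat(t,T)$ be given by \eqref{dyson} with the integral restricted to $|Y|+T|P|\le T^{1-\epsilon}$. With $T_j=2^j\rho$ and $t\in[T_j,T_{j+1}[$, define recursively
\[
\psi(t):=U(t,T_j)\psi(T_j),\qquad\psi^\flat(t):=U^\flat(t,T_j)\psi(T_j),\qquad\psi(T_{j+1}):=U^\flat(T_{j+1},T_j)\psi(T_j).
\]
The bound on $\|\psi(t)\|$ is clear.

Let $\tau=t-\rho$ and $\psi_0(t)=\e^{-\i\tau H_0}\chi(p)u$. Then $\psi^\flat(t)$ is a superposition of the vectors $\mathsf T(Y,P)\psi_0(t)$, of total mass at most $\e^{C_0\omega(t)}$, with
\[
|P|\le\sum_jT_j^{-\epsilon}\le k,\qquad|Y|\le3t\sum_jT_j^{-\epsilon}\le kt/8
\]
for large $r$. By \eqref{kernel}, $\psi_0(t)$ is negligible in $\cX$ outside $\{k\tau/2-2\rho\le|x|\le5k\tau+2\rho\}$, and in particular it is tame. For $t\ge b\rho$ we have $k\tau/2-2\rho-kt/8\ge kt/4$. Thus (ii) and (iii) hold for $\psi^\flat$.

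The vector $\e^{-\i(t-T_j)H_0}\psi(T_j)$ is a superposition of the same kind, so it is tame. Since $\|\mathsf T(Y,P)\|_{N\to N}\le\e^{|N|\omega(Y)}$, it follows from \eqref{tail} that $\psi-\psi^\flat$ and the jumps are negligible in $\cX$.
\end{proof}

\subsection{Asymptotics for large times}\label{asym}

Now let $\delta>0$ be arbitrary and $t\ge1$. By \eqref{lens}, $\cL_tv$ solves the Schr\"odinger equation for $H_0+V^{\delta t}$ if and only if
\begin{equation}\label{eqv}
\i\partial_tv=\Big(\frac{D^2}{4t^2}+q_t(y)\Big)v,\qquad q_t(y):=V^{\delta t}(2ty).
\end{equation}
Let $\cU(t,t')$ be the propagator of \eqref{eqv}. By Lemma \ref{Fr}, $t^\mu q_t$ is bounded in $\cW$.

Define $\Phi_j^\delta$ and $\Phi^\delta$ by \eqref{phase}, with $q_\tau(y)$ in place of $V(2\tau y)$. Then $\Phi^\delta=\Phi$ for $|y|>\delta/2$. For a phase $\Theta(t,y)$ set
\[
E_\Theta:=q_t+\frac{(\nabla\Theta)^2}{4t^2}-\partial_t\Theta .
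\]
Let $n=\lfloor1/\mu\rfloor$. By induction, $\Phi^\delta_j-\Phi^\delta_{j-1}=O(t^{1-j\mu+\epsilon})$ in $\cW$ for $1\le j\le n$ and all $\epsilon>0$. Hence $E_{\Phi^\delta}=O(t^{-(n+1)\mu+\epsilon})$, where $(n+1)\mu>1$. Thus, in $\cW$,
\begin{equation}\label{Phibd}
\Phi^\delta=O(\omega(t)),\quad\Phi^\delta-\Phi_1^\delta=o(\omega(t)),\quad\partial_t\Phi^\delta=O(\omega(t)/t),\quad E_{\Phi^\delta}\in L^1(\d t).
\end{equation}

\begin{lemma}\label{energy}
Let $t_0\ge1$, let $\Theta\in C^1([t_0,\infty[;\cW)$, and suppose that $\Theta(t)/\omega(t)$ lies in a bounded set $\mathscr B\subset\cW$. Put $\cA_\Theta(t,t'):=\e^{\i\Theta(t)}\cU(t,t')\e^{-\i\Theta(t')}$. There is $N_1$ such that for every $N\in\R$ there are $C$ and $N'$ with
\[
\|\cA_\Theta(t,t')\|_{Y_{N+N_1}\to Y_N}\le C\exp\int_{t_0}^\infty|E_\Theta(\tau)|_{N'}\,\d\tau,\qquad t,t'\ge t_0 .
\]
The constants depend on $\Theta$ and $t_0$ only through $\mathscr B$.
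\end{lemma}

\begin{proof}
If $m(\eta)\le m(\eta')\e^{\varphi(\eta-\eta')}$, then multiplication by $F$ is bounded by $\int\e^\varphi|\check F|$ in the norm $\|m(D)\cdot\|$. If $F$ lies in a bounded subset of $\cW$ and $0\le\varphi\le\min(\epsilon|\eta|,M\omega)$, then $\e^\varphi-1\le\varphi\e^\varphi$ gives
\begin{equation}\label{small}
\int(1+|\eta|)^2(\e^{\varphi}-1)|\check F|\,\d\eta\le C_M\epsilon .
\end{equation}
Take $m=\e^{\pm\varphi_{|N|,L}}$ with $L$ large, where $\pm$ is the sign of $N$. We obtain
\begin{equation}\label{apriori}
\|\cU(t,t')\|_{Y_N\to Y_N}\le C_N\e^{C_1|\omega(t)-\omega(t')|},\qquad\|\e^{\pm\i\Theta(t)}\|_{Y_N\to Y_N}\le C_N\e^{C_1\omega(t)},
\end{equation}
where $C_1$ {\em does not depend on} $N$.

The adjoint of $\cA_\Theta(t',t)$ is the operator $\cA_{\bar\Theta}(t,t')$ for the potential $\bar V$. Since $N\in\R$ is arbitrary, it suffices to treat $t\ge t'$. Let $a(t)=\cA_\Theta(t,t')a_0$ with $a_0\in\cY$. Then
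\begin{equation}\label{eqa}
\i\partial_ta=P(t)a,\qquad P(t)=\frac{D^2}{4t^2}-\frac{\nabla\Theta\cdot D}{2t^2}+\frac{\i\Delta\Theta}{4t^2}+E_\Theta .
\end{equation}
The first order term is not symmetric. We compensate for it by a weight which decreases in time. Let $h(t)=\omega(t)/t^2$, which is integrable. Let $\Lambda(t)=t$ if $\mu<1$ and $\Lambda(t)=\sqrt t$ if $\mu=1$, so that $\omega(\Lambda(t))\ge\omega(t)/2$. Set
\[
\ell_t(\eta):=\min(|\eta|,\Lambda(t)),\qquad\kappa_t(\eta):=\int_t^\infty\ell_\tau(\eta)h(\tau)\d\tau .
\]
The function $\kappa_t$ is increasing and concave in $|\eta|$. It satisfies $\kappa_t\le|\eta|\int_t^\infty h$ and $\kappa_t\le C_2\omega$. Define
\[
C_3:=1+\sup_{F\in\mathscr B}\int(1+|\eta|)^2|\check F|,\qquad m_t:=\e^{\pm\varphi_{|N|,L}+C_3\kappa_t},\qquad N_1:=6C_1+C_2C_3+1 .
\]
By \eqref{small} we can choose $L$ and $t_1$ such that $\int(1+|\eta|)^2\e^{\varphi_{|N|,L}+C_3\kappa_t}|\check F|\le C_3$ for $F\in\mathscr B$ and $t\ge t_1$. Times $t\le t_1$ are covered by \eqref{apriori}.

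For $t\ge t_1$ let $\mathsf n(t):=\|m_t(D)a(t)\|$. We list the contributions to $\frac12\partial_t\mathsf n^2$. The term $D^2/4t^2$ gives none. The derivative of the weight gives $-C_3h\|(\ell_t^{1/2}m_t)(D)a\|^2$. The terms of order zero give at most $(C_3h+|E_\Theta|_{N'})\mathsf n^2$, for large $N'$.

In the first order term, split the function on which $D$ acts at the frequency $\Lambda(t)$. For $|\eta'|\le\Lambda(t)$ and any $\eta$,
\[
|\eta'|\le(1+\ell_t(\eta'))^{1/2}(1+\ell_t(\eta))^{1/2}(1+|\eta-\eta'|)^{1/2}.
\]
So by Young's inequality the low frequencies contribute at most $C_3h\|((1+\ell_t)^{1/2}m_t)(D)a\|^2$. Up to $C_3h\,\mathsf n^2$, this is cancelled by the derivative of the weight. The high frequencies contribute at most
\[
Ch\,\mathsf n\;\e^{-6C_1\omega(\Lambda(t))}\|a(t)\|_{Y_{N+N_1}}\le Ch\,\mathsf n\,\|a_0\|_{Y_{N+N_1}},
\]
where we used \eqref{apriori}. Altogether $\partial_t\mathsf n\le(2C_3h+|E_\Theta|_{N'})\mathsf n+Ch\|a_0\|_{Y_{N+N_1}}$. Gr\"onwall's inequality completes the proof.
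\end{proof}

\begin{proposition}\label{A}
Let $\cA:=\cA_{\Phi^\delta}$.
\begin{enumerate}
\item[(i)] $\cA(t,t')$ extends to $[1,\infty]^2$ as a norm continuous function with values in $\cB(Y_{N+N_1+2},Y_N)$, for every $N$. On $\cY$ one has $\cA(t,t)=1$ and $\cA(t,t')\cA(t',t'')=\cA(t,t'')$.
\item[(ii)] Let $a\in\cY$ have compact support, and let $\cO$ be a neighborhood of $\supp a$. Then $\one_{\R^d\setminus\cO}\,\cA(t,T)a$ is negligible in $t$, uniformly in $T\in[t,\infty]$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{Phibd} and Lemma \ref{energy}, $\cA(t,t')$ is uniformly bounded from $Y_{N+N_1}$ to $Y_N$. Its partial derivatives are $-\i P(t)\cA$ and $\i\cA P(t')$, and $\|P(t)\|_{Y_{N+2}\to Y_N}$ is integrable. This proves $(i)$.

For $(ii)$ take $g\in\cG(\cO)$ equal to $1$ on $\supp a$. Given $M$ and $t_0$, apply Lemma \ref{energy} to $\Theta:=\Phi^\delta+\i M\omega(t_0)g$. For $t\ge t_0$, the function $\Theta/\omega(t)$ lies in a bounded set which does not depend on $t_0$. Moreover $E_\Theta-E_{\Phi^\delta}=O(\omega(t_0)\omega(t)/t^2)$, so $\int_{t_0}^\infty|E_\Theta|_{N'}=o(\omega(t_0))$. Since
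\[
\cA_\Theta(t_0,T)a=\e^{M\omega(t_0)(1-g)}\cA(t_0,T)a,
\]
we get $\|\one_{\R^d\setminus\cO}\,\cA(t_0,T)a\|\le C_M\e^{-(M-1)\omega(t_0)}$ for finite $T\ge t_0$. By $(i)$ the bound extends to $T=\infty$.
\end{proof}

\end{document}
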